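\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\KN}{KN}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\PO}{\mathrm{PO}_2}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}

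\begin{document}

\title[Kaplansky's problem on Noetherian spectra]{Graded Kronecker--Nagata rings and Kaplansky's problem on Noetherian spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplansky asked which partially ordered sets are prime spectra of Noetherian rings. The problem has remained open even for countable sets of dimension two. We show that, already in this case, it has no solution by a countable list of order-theoretic axioms. To each linear order $L$ on the natural numbers we attach an explicit two-dimensional poset $U_L$, and we prove that $U_L$ is the spectrum of a Noetherian ring if and only if $L$ is not a well-order. When the ring exists, it can be taken to be a regular domain. Consequently the countable two-dimensional spectra of Noetherian domains form a complete analytic set. Our rings are graded versions of the Kronecker--Nagata rings of Fontana and Loper.
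\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring with identity, and regard $\Spec(R)$ as a partially ordered set (a \emph{poset}) under inclusion. We call a poset a \emph{Noetherian spectrum} if it is isomorphic to $\Spec(R)$ for some Noetherian ring $R$. The spectra of arbitrary rings were described by Hochster \cite{Ho1}. The older problem of describing the Noetherian spectra is attributed to Kaplansky. It is unsolved even for countable domains of dimension two; see the survey \cite{WW2}. This is the first nontrivial case, since every countable one-dimensional poset with a least element is the spectrum of a localization of $\Z$.

Work on the problem has taken two directions. The first looks for necessary conditions and tests their strength. Besides the chain conditions, it is classical that finite sets have finitely many minimal upper bounds, and that the number of primes strictly between two given ones is zero or infinite. A further finiteness condition is due to McAdam \cite{Mc}. On the other hand, Heitmann \cite{He2} showed that every finite poset is a saturated subset of a Noetherian spectrum, and Colbert and Loepp \cite{CL} showed that the ring can be taken factorial. Maximal ideal spaces were treated in \cite{WW1}.

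The second direction characterizes particular spectra by axioms (cf.\ for instance \cite{Wi1}, \cite{Wi2}, \cite{HW}). The model result is the following.

\begin{theorem}[R. Wiegand \cite{Wi2}]\label{th:wiegand}
A countable two-dimensional poset with a least element is isomorphic to $\Spec(\Z[X])$ if and only if the following hold.
\begin{enumerate}
\item[\bf(1)] Each element of height one lies below infinitely many elements.
\item[\bf(2)] Two distinct elements of height one have finitely many common upper bounds.
\item[\bf(3)] Given a nonempty finite set $S$ of elements of height one and a finite set $T$ of elements of height two, there is an element $w$ of height one, lying below all members of $T$, such that every element of height two above both $w$ and a member of $S$ belongs to $T$.
\end{enumerate}
\end{theorem}

The axioms in results of this kind quantify over elements, finite subsets and integers. Chain conditions add a universal quantifier over subsets. Any countable list of such axioms defines a \emph{coanalytic} set in the space of countable posets (the terminology is recalled in Section 2). The goal of this paper is to prove that the Noetherian spectra do not form such a set.

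For this we need to build Noetherian rings while controlling every prime ideal, and we take our method from Fontana and Loper \cite{FL}. They place the Nagata ring and the Kronecker function ring in a single family, by admitting as denominators only the polynomials whose content belongs to a chosen class of ideals. Such a polynomial generates the same ideal as its coefficients. The resulting ring is the intersection of the Nagata rings of a family of quasilocal overrings, and the minimal members of the family give exactly its localizations at maximal ideals \cite[Theorem 5.11]{FL}. Thus, by choosing the denominators, one chooses the maximal ideals.

We follow this plan with one change: the indeterminates carry degrees, and we keep only fractions of degree zero. A Nagata ring makes every invertible ideal principal, whereas the grading lets us decide which divisor classes become principal. The poset of primes will not record this decision, so a ring with that spectrum has to make it afresh. The Chinese Remainder Theorem restricts the possible decisions, and we arrange that making one amounts to finding an infinite descending sequence in a given linear order.

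Several ingredients have a history of their own. Localizations of polynomial rings in infinitely many variables are a standard source of Noetherian examples, going back to Nagata; see \cite{Ho2}, \cite{WW1}, \cite{He1}, and \cite{Cl} for prescribed class groups. Grading by a class group is the idea of the Cox ring \cite{Co}. The back-and-forth method for two-dimensional spectra is from \cite{Wi1}. Analytic completeness has been used to rule out classifications in other parts of algebra, as in \cite{DM}. Non-axiomatizability theorems are known for real spectra \cite{MT} and for spectra of lattice-ordered groups \cite{We}, but they depend on uncountable structures. We know of no earlier result of this type for Noetherian spectra.

The precise form of Kaplansky's problem that we settle is this:

\smallskip
\noindent\emph{Is there a coanalytic condition on countable two-dimensional posets that holds exactly for the Noetherian spectra?}
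\smallskip

\noindent The answer is no (Theorem \ref{th:main} and Corollary \ref{co:main}). From each linear order $L$ on $\N$ we construct, continuously in $L$, a two-dimensional poset $U_L$ such that:
\begin{itemize}
\item if $L$ is not a well-order, then $U_L$ is the spectrum of a regular domain;
\item if $L$ is a well-order, then $U_L$ is not the spectrum of any Noetherian ring.
\end{itemize}
This does not exclude a criterion asserting the existence of some infinite auxiliary structure on the poset. It shows that such an assertion cannot be avoided.

\section{Background}

We write $\N=\{0,1,2,\dots\}$. Throughout, $G$ is a torsion-free abelian group. Since $G$ can be totally ordered, the factors of a nonzero homogeneous element of a $G$-graded domain are homogeneous, and primality of a homogeneous ideal can be tested on homogeneous elements. The next lemma is well known.

\begin{lemma}\label{le:graded}
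Let $B=\bigoplus_{\gamma\in G}B_\gamma$ be a graded ring with $B_\gamma B_{-\gamma}=B_0$ for all $\gamma$. Then $I\mapsto I_0:=I\cap B_0$ is an order isomorphism from the homogeneous ideals of $B$ onto the ideals of $B_0$. Moreover, $I$ is prime if and only if $I_0$ is prime, and $I_0$ is finitely generated if $I$ is.
\end{lemma}

\begin{proof}
Write $1=\sum a_jb_j$ with $a_j\in B_\gamma$ and $b_j\in B_{-\gamma}$. For $x\in B_\gamma$ we have $x=\sum a_j(b_jx)$. Hence $I=I_0B$, and $B_\gamma$ is a finitely generated $B_0$-module. Also $(JB)_0=J$ for each ideal $J$ of $B_0$. This gives the bijection and the last assertion. If $I$ is prime, so is $I_0$. Conversely, each homogeneous element outside $I$ has a homogeneous multiple in $B_0\setminus I_0$, so $I$ is prime if $I_0$ is.
\end{proof}

We use the following notions and facts from descriptive set theory \cite[Sections 14, 16, 27 and 31]{Ke}.

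\begin{itemize}
\item A binary relation on $\N$ is a point of the Cantor space $2^{\N\times\N}$. We denote by $\LO$ the Borel set of linear orders, and by $\PO$ the Borel set of two-dimensional partial orders with a least element.
\item A set is \emph{analytic} if it is the projection of a Borel set, and \emph{coanalytic} if its complement is analytic. An analytic set is \emph{complete} if every analytic subset of the Cantor space is its preimage under a continuous map. A complete analytic set is not coanalytic, and hence not Borel.
\item A sentence of the logic $\mathcal L_{\omega_1\omega}$, which allows countable conjunctions and disjunctions, defines a Borel set. Prefixing universal quantifiers over subsets or relations gives a coanalytic set. Countable intersections of coanalytic sets are coanalytic.
\item (Lusin--Sierpi\'nski) The set of $L\in\LO$ that are not well-orders is complete analytic.
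\item (Boundedness) The order types of the members of an analytic set of well-orders are bounded by a countable ordinal.
\end{itemize}

We first record the upper bound for the complexity of Kaplansky's problem.

\begin{proposition}\label{pr:analytic}
The Noetherian spectra form an analytic subset of $\PO$.
\end{proposition}

\begin{proof}
Let $R$ be Noetherian with countable spectrum, and let $R'$ be a countable elementary subring containing generators of all primes of $R$. Membership in an ideal with given finite generators, and primality of that ideal, are first-order properties. If $J$ is an ideal of $R'$, choose a finitely generated $I\subseteq J$ with $IR=JR$. Then $J\subseteq IR\cap R'=I$. So $R'$ is Noetherian, and extension of ideals gives $\Spec(R')\cong\Spec(R)$.

It follows that a Noetherian spectrum $U\in\PO$ admits a ring structure on $\N$ and finite sets $E_u\subseteq\N$, for $u\in U$, such that:
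\begin{itemize}
\item the ideals $\p_u:=(E_u)$ are prime, and $\p_u\subseteq\p_{u'}$ if and only if $u\le u'$;
\item for every finite set $E$, the ideal $(E)$ contains a finite product of ideals $\p_u$ each of which contains $E$.
\end{itemize}
These conditions are Borel, so it suffices to show that they force $U$ to be a Noetherian spectrum. Let $\p$ be any prime of the ring. Taking $E=\emptyset$, we find some $\p_u\subseteq\p$; choose $u$ maximal. If $a\in\p\setminus\p_u$, then $E=E_u\cup\{a\}$ yields a larger $\p_{u'}\subseteq\p$. Hence $\p=\p_u$. The ring therefore has spectrum $U$, and it is Noetherian by Cohen's theorem.
\end{proof}

\section{Weight systems and their posets}

Our posets are built from linear data. One may think of $\Lambda$ below as a space of divisor classes on a surface, and of the $\theta_i$ as the restrictions to a sequence of pairwise disjoint curves.

\begin{definition}\label{de:system}
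A \emph{weight system} $\Theta$ consists of a countable $\Q$-vector space $\Lambda$ and surjective linear maps $\theta_i:\Lambda\to\Pi_i$, for $i\in\N$, where $\Pi_0=\Q$. A subspace $P\subseteq\Lambda$ is \emph{principal} if $\theta_0(P)=\Q$ and the map
\[
(\theta_0,\dots,\theta_n):P\longrightarrow\theta_0(P)\times\dots\times\theta_n(P)
\]
is surjective for every $n$.
\end{definition}

A \emph{positive combination} of a finite family of vectors is a linear combination in which every coefficient is a positive rational number. For the empty family it is $0$.

\begin{definition}\label{de:poset}
Let $\Theta$ be a weight system. We define by recursion pairwise disjoint sets $Z_n$, the \emph{points of level $n$}, and $C_n$, the \emph{ordinary curves of threshold $n$}. Each $p\in Z_n$ has a \emph{weight} $\omega(p)\in\Pi_n$.
\begin{itemize}
\item $Z_0$ is a copy of $\Q_{>0}\times\N$. The weight is the first coordinate.
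\item $C_n$ is a copy of the set of triples $u=(\nu,S,m)$, where $\nu\in\Lambda$, $m\in\N$, and $S$ is a finite subset of $Z_0\cup\dots\cup Z_n$ such that, for each $i\le n$, $\theta_i(\nu)$ is a positive combination of the family $(\omega(p))_{p\in S\cap Z_i}$. We call $[u]:=\nu$ the \emph{class} of $u$.
\item $Z_{n+1}$ consists of a copy of $\Pi_{n+1}\times\N$, weighted by the first coordinate, and of one further point $p_{u,n+1}$, of weight $\theta_{n+1}([u])$, for each $u\in C_0\cup\dots\cup C_n$.
\end{itemize}
The poset $U(\Theta)$ consists of a least element, the points, the ordinary curves, and \emph{special curves} $z_0,z_1,\dots$. Its remaining strict inequalities are
\[
z_i<p\ \text{ for } p\in Z_i,\qquad u<p\ \text{ for } p\in S,\qquad u<p_{u,i}\ \text{ for } i>n,
\]
where $u=(\nu,S,m)\in C_n$. A point \emph{lies on} the curves that are below it.
\end{definition}

The following properties can be read off from the definition.

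\begin{lemma}\label{le:poset}
Let $\Theta$ be a weight system and let $u$ be an ordinary curve.
\begin{enumerate}
\item[\bf(1)] $U(\Theta)$ is countable of dimension two. Its elements of height one are the curves, and its maximal elements are the points. Each point lies on exactly one special curve.
\item[\bf(2)] For every $i$, finitely many points of level $i$ lie on $u$, and $\theta_i([u])$ is a positive combination of their weights. In particular, $\theta_i([u])=0$ if there are none, and $\theta_0([u])>0$ if a point of level $0$ lies on $u$.
\item[\bf(3)] If $u$ has threshold less than $i$, then $p_{u,i}$ is the only point of level $i$ on $u$. It lies on no other ordinary curve of threshold less than $i$.
\item[\bf(4)] For $i\ge1$, each element of $\Pi_i$ is the weight of infinitely many points of level $i$. \qed
\end{enumerate}
\end{lemma}

Note that the definition of $U(\Theta)$ makes no reference to a principal subspace.

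\section{Graded Kronecker--Nagata rings}

Let $k$ be a countable field and let $G$ be countable. Consider the $G$-graded polynomial ring
\[
A:=k[\,X_i,\ T_{\gamma,m}\mid i,m\in\N,\ \gamma\in G\,],\qquad \deg X_i=0,\quad \deg T_{\gamma,m}=\gamma .
\]
We adopt the following terminology.
\begin{itemize}
\item A \emph{form} is a nonzero homogeneous element of $A$, and a \emph{prime form} is an irreducible form. We identify a prime form with its nonzero scalar multiples. It is \emph{ordinary} if it is not one of the $X_i$.
\item An \emph{admissible prime of level $i$} is an ideal $\q=(X_i,h)$, where $h$ is an ordinary prime form not involving $X_i$. It is a prime of height two, it determines $h$, and it contains no $X_j$ with $j\ne i$.
\item $A_{(\q)}$ is the local ring of fractions $a/b$, where $a$ and $b$ are homogeneous of the same degree and $b\notin\q$.
\end{itemize}

\begin{definition}
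Let $\cQ$ be a nonempty set of admissible primes, and let $\Sigma$ be the multiplicative set of forms that lie in no member of $\cQ$. The \emph{graded Kronecker--Nagata ring} of $\cQ$ is
\[
\KN(\cQ):=(\Sigma^{-1}A)_0 .
\]
We say that $\cQ$ is \emph{saturated} if every finitely generated homogeneous ideal of $A$ that is contained in no member of $\cQ$ meets $\Sigma$.
\end{definition}

The next result plays the role of \cite[Theorem 5.11]{FL}.

\begin{proposition}\label{pr:KN}
Let $\cQ$ be saturated and set $R:=\KN(\cQ)$.
\begin{enumerate}
\item[\bf(1)] $\Spec(R)$ is isomorphic to the poset consisting of the zero ideal of $A$, the members of $\cQ$, and the ideals $gA$, where $g$ is a prime form lying in some member of $\cQ$.
\item[\bf(2)] The localizations of $R$ at its maximal ideals are the rings $A_{(\q)}$ with $\q\in\cQ$. In particular, $R=\bigcap\{A_{(\q)}\mid\q\in\cQ\}$.
\item[\bf(3)] $R$ is a countable regular Noetherian domain of dimension two containing $k$.
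\end{enumerate}
\end{proposition}

\begin{proof}
Set $B:=\Sigma^{-1}A$. For each $\gamma$, the ideal $(T_{\gamma,0},T_{\gamma,1},T_{\gamma,2})$ has height three, so it lies in no member of $\cQ$ and contains some $s\in\Sigma$. Dividing by $s$ gives $1\in B_\gamma B_{-\gamma}$. By Lemma \ref{le:graded}, the primes of $R$ correspond to the homogeneous primes of $A$ that are disjoint from $\Sigma$.

\textbf{(1)} The listed primes are disjoint from $\Sigma$. Conversely, let $\p$ be a homogeneous prime disjoint from $\Sigma$. For a finite set $F$ of variables, $(\p\cap k[F])A$ is a finitely generated homogeneous prime. By saturation it lies in a member of $\cQ$, so it has height at most two. These primes form a directed family with union $\p$, and the bound on their heights shows that one of them equals $\p$. So $\p$ lies in some $\q\in\cQ$. It is then zero, generated by a prime form, or equal to $\q$.

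\textbf{(2)} By (1), the maximal ideals of $R$ are the ideals $(\q B)_0$ with $\q\in\cQ$. Given a form $b\notin\q$, choose a variable $T\notin\q$ of degree $-\deg b$. The equality $a/b=aT/bT$ shows that $A_{(\q)}$ is the localization of $R$ at $(\q B)_0$.

\textbf{(3)} By (1) and Lemma \ref{le:graded}, every prime of $R$ is finitely generated, so $R$ is Noetherian. Every maximal ideal has height two. For $\q=(X_i,h)$, the maximal ideal of $A_{(\q)}$ is generated by $X_i$ and $h/T$, where $T\notin\q$ is a variable with $\deg T=\deg h$. Hence $R$ is regular.
\end{proof}

\section{New Noetherian spectra}

We now choose the family $\cQ$ so that the poset in Proposition \ref{pr:KN}(1) is $U(\Theta)$. Polynomials with generic coefficients will serve twice, as equations of new curves and as denominators.

\begin{theorem}\label{th:realize}
Let $\Theta$ be a weight system having a principal subspace $P$, and let $k$ be a countable field. Then $U(\Theta)$ is the spectrum of a countable regular domain of dimension two containing $k$.
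\end{theorem}

\begin{proof}
Take $G:=\Lambda/P$ and set $G_i:=\Pi_i/\theta_i(P)$. We denote residue classes by bars, and the induced surjections by $\bar\theta_i:G\to G_i$. Note that $G_0=0$. For an admissible prime $\q=(X_i,h)$, put
\[
\wt(\q):=\bar\theta_i(\deg h)\in G_i .
\]
Write $g^{(i)}$ for the result of setting $X_i=0$ in $g$. Suppose that $g$ is a form not divisible by $X_i$. The admissible primes $\q=(X_i,h)$ containing $g$ correspond to the ordinary prime factors $h$ of $g^{(i)}$. If $v_\q(g)$ denotes the multiplicity of $h$ in $g^{(i)}$, then, since all the $X_j$ have degree zero,
\begin{equation}\label{eq:product}
\bar\theta_i(\deg g)=\sum_{\q\text{ of level }i}v_\q(g)\wt(\q).
\end{equation}

A \emph{matching of level $n$} consists of the following finite data:
\begin{itemize}
\item a set $\cC$ of ordinary curves of threshold at most $n$, and an ordinary prime form $g_u$ for each $u\in\cC$;
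\item a set $\cM$ of points of level at most $n$, and for each $p\in\cM$ an admissible prime $\q_p=(X_i,h_p)$ of the same level $i$ as $p$;
\item a set $\cN$ of ordinary prime forms of degree zero, the future denominators.
\end{itemize}
These are required to satisfy four conditions.
\begin{enumerate}
\item[\bf(a)] The $\q_p$ are distinct. The $g_u$ are distinct and do not belong to $\cN$. No $g_u$, no $h_p$ and no member of $\cN$ involves an $X_j$ with $j>n$.
\item[\bf(b)] $\deg g_u=r_u\overline{[u]}$ and $\wt(\q_p)=r_p\overline{\omega(p)}$, for some positive rationals $r_u$, $r_p$.
\item[\bf(c)] $\cM$ contains every point of level at most $n$ that lies on a curve of $\cC$. For $u\in\cC$ and $p\in\cM$, we have $g_u\in\q_p$ if and only if $u<p$. No member of $\cN$ lies in any $\q_p$.
\item[\bf(d)] If an admissible prime of level at most $n$ contains some $g_u$ or some member of $\cN$, then it is one of the $\q_p$ or it has weight zero.
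\end{enumerate}
The empty data form a matching of level $0$. An \emph{extension} of a matching retains all its data and has at least the same level. A variable $T_{\gamma,m}$ is \emph{fresh} if it occurs in none of the polynomials considered so far. We shall use that $\sum a_jT_j$ is irreducible if the $T_j$ are distinct fresh variables and the $a_j$ have no common factor.

\claim{1}{A matching of level $n$ has an extension of level $n+1$.}

For each $u\in\cC$, add the point $p=p_{u,n+1}$ with $\q_p:=(X_{n+1},g_u)$ and $r_p:=r_u$. If $g$ is some $g_u$ or belongs to $\cN$, then $g$ does not involve $X_{n+1}$. So the only admissible prime of level $n+1$ containing $g$ is $(X_{n+1},g)$, and this has weight zero when $g\in\cN$. Together with Lemma \ref{le:poset}(3), this gives (a)--(d).

\claim{2}{Any point $p$ belongs to $\cM$ in some extension. If $p$ has level at most $n$, the level of the matching need not change.}

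By Claim 1 we may assume that $p$ has level $i\le n$. Suppose that $p\notin\cM$. By (c), it lies on no curve of $\cC$. Choose a fresh variable $T$ with $\bar\theta_i(\deg T)=\overline{\omega(p)}$, and set $\q_p:=(X_i,T)$. This prime contains no $g_u$ and no member of $\cN$, so we again have a matching.

\claim{3}{Any ordinary curve $u$ belongs to $\cC$ in some extension.}

Suppose that $u\notin\cC$. By Claims 1 and 2 we may assume that $u$ has threshold at most $n$, and that $\cM$ contains the set $S$ of all points of level at most $n$ on $u$. By Lemma \ref{le:poset}(2), there are positive rationals $a_p$ with
\[
\theta_i([u])=\sum_{p\in S\cap Z_i}a_p\,\omega(p)\qquad(0\le i\le n).
\]
Choose a positive integer $r$ such that all the numbers $ra_p/r_p$ are integers. Put
\[
H_i:=\prod_{p\in S\cap Z_i}h_p^{\,ra_p/r_p},\qquad \gamma:=r\overline{[u]} .
\]
Then $\bar\theta_i(\deg H_i)=\bar\theta_i(\gamma)$ by (b). Take distinct fresh variables $T,T_0,\dots,T_n$ with $\deg T=\gamma$ and $\deg T_i=\gamma-\deg H_i$, and set
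\[
g_u:=T\,X_0\cdots X_n+\sum_{i=0}^{n}T_i\,H_i\prod_{j\le n,\ j\ne i}X_j .
\]
This form has degree $\gamma$. Since $H_i$ does not involve $X_i$, the coefficients of the fresh variables have no common factor, so $g_u$ is a new ordinary prime form. For $i\le n$ we have $g_u^{(i)}=T_iH_i\prod_{j\ne i}X_j$. Hence the admissible primes of level $i$ containing $g_u$ are the $\q_p$ with $p\in S\cap Z_i$, together with $(X_i,T_i)$. The latter has weight zero and is not one of the $\q_p$. So (a)--(d) hold after adding $u$.

\claim{4}{Any ordinary prime form $g$ is some $g_u$, or belongs to $\cN$, in some extension.}

Suppose that this is not yet so. By Claim 1 we may assume that $g$ involves no $X_j$ with $j>n$. Let $\q$ be an admissible prime of level $i\le n$ that contains $g$, has nonzero weight, and is not one of the $\q_p$. By (d), it contains no $g_u$ and no member of $\cN$. Also $i\ge1$, because $G_0=0$. By Lemma \ref{le:poset}(4), there is a point $p\in Z_i\setminus\cM$ with $\overline{\omega(p)}=\wt(\q)$, and by (c) it lies on no curve of $\cC$. So we may add $p$ with $\q_p:=\q$. After finitely many such steps, no such $\q$ remains.

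Now let $S:=\{p\in\cM\mid g\in\q_p\}$, and set
\[
y_i:=\sum_{p\in S\cap Z_i}v_{\q_p}(g)\,r_p\,\omega(p)\in\Pi_i\qquad(0\le i\le n).
\]
Choose $\nu\in\Lambda$ with $\bar\nu=\deg g$. By \eqref{eq:product} and (b), we have $\theta_i(\nu)-y_i\in\theta_i(P)$ for each $i\le n$. Since $P$ is principal, we can change $\nu$ by an element of $P$ so that $\theta_i(\nu)=y_i$ for all $i\le n$ simultaneously. Then $u:=(\nu,S,m)$ belongs to $C_n$ for every $m$. Choose $m$ with $u\notin\cC$, and add $u$ with $g_u:=g$ and $r_u:=1$. Conditions (a)--(d) hold by construction.

\claim{5}{Let $a_1,\dots,a_s$ be forms with no common factor. In some extension, the ideal $I:=(a_1,\dots,a_s)$ is contained in some $\q_p$ or contains a member of $\cN$.}

By Claims 1 and 4, we may assume that the $a_j$ involve no $X_l$ with $l>n$, and that each of their ordinary prime factors is some $g_u$ or belongs to $\cN$. Suppose that $I$ is contained in no $\q_p$. Take distinct fresh variables with $\deg T_j=-\deg a_j$, and set
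\[
g:=a_1T_1+\dots+a_sT_s\in I .
\]
This is a new ordinary prime form of degree zero. Fix $i\le n$. The $a_j^{(i)}$ are not all zero; let $d$ be their greatest common divisor. Then $g^{(i)}=dg'$, where $g'$ is a prime form involving fresh variables.

Let $\q=(X_i,h)$ be admissible with $h$ dividing $d$. Then $\q\supseteq I$, so $\q$ is not one of the $\q_p$. Choose $j$ with $a_j^{(i)}\ne0$. Some prime factor of $a_j$ lies in $\q$. This factor is not $X_i$, and hence it is ordinary. By (d), $\wt(\q)=0$.

The only other admissible prime of level $i$ containing $g$ is $(X_i,g')$. It has weight zero by \eqref{eq:product}, and it is not one of the $\q_p$ because $g'$ involves fresh variables. So we may add $g$ to $\cN$, and Claim 5 is proved.

\medskip
There are countably many points, curves, forms and finite sets of forms. We can therefore build a sequence of matchings, each extending the previous one, that carries out every instance of Claims 2--5. Let $\cQ$ be the set of all the $\q_p$, and now let $\cN$ be the union of the sets of denominators. Every prime form is an $X_i$, a $g_u$, or a member of $\cN$. Since every curve has points, condition (c) shows that those of the first two kinds lie in members of $\cQ$, and those of the third kind do not.

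The set $\cQ$ is saturated. Indeed, a finitely generated homogeneous ideal contained in no member of $\cQ$ can be written as $dI$, where $d$ is a form and $I$ is as in Claim 5. Then $d\in\Sigma$, and $I$ contains some $g\in\cN$. So $dg\in dI\cap\Sigma$.

By (a), (c) and Proposition \ref{pr:KN}, the assignments $z_i\mapsto X_iA$, $u\mapsto g_uA$ and $p\mapsto\q_p$ give an isomorphism $U(\Theta)\cong\Spec(\KN(\cQ))$, and $\KN(\cQ)$ has the stated properties.
\end{proof}

\begin{remark}
All members of $\Sigma$ have degree zero, and every variable of nonzero degree defines a curve. It follows that the degree induces an isomorphism $\Pic(\KN(\cQ))\cong\Lambda/P$. Different principal subspaces thus give rings with the same spectrum, in which different curves are principal.
\end{remark}

\section{Linear orders and Kaplansky's problem}

We next encode a linear order in a weight system. Let $\Lambda$ have basis $e_1,e_2,\dots$. Set $\Pi_0:=\Q$, and $\Pi_i:=\Q e_1+\dots+\Q e_i\subseteq\Lambda$ for $i\ge1$. Fix once and for all a list $(c_j,y^j)_{j\ge1}$ in which every pair
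\[
(c,y)\in\N\times\bigoplus_{i\ge0}\Pi_i
\]
occurs infinitely often. We call $c_j$ the \emph{color} of $e_j$.

\begin{definition}
Let $L=(\N,\prec)$ be a linear order. The weight system $\Theta_L$ is defined as follows.
\begin{itemize}
\item $\theta_0(e_j):=y^j_0$.
\item If $j\le i$, then $\theta_i(e_j):=e_j$.
\item If $1\le i<j$, then $\theta_i(e_j)$ is obtained from $y^j_i$ by keeping only the terms in those $e_l$ for which $c_j\prec c_l$.
\end{itemize}
We set $U_L:=U(\Theta_L)$. For $0\ne\nu\in\Lambda$, we denote by $c(\nu)$ the $\prec$-least color of a basis vector occurring in $\nu$.
\end{definition}

All the $\theta_i$ are surjective, as required. We need two further properties.

\begin{lemma}\label{le:color}
Let $L\in\LO$.
\begin{enumerate}
\item[\bf(1)] If $J$ is a nonempty upward closed subset of $L$ with no least element, then the span $P$ of the $e_j$ with $c_j\in J$ is a principal subspace.
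\item[\bf(2)] If $i\ge1$, $\theta_i(\nu)\ne0$ and $\theta_{i+1}(\nu)=0$, then $c(\nu)\prec c(\theta_i(\nu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} Since $J$ is upward closed, $\theta_i(P)=P\cap\Pi_i$ for $i\ge1$. Let $y_0\in\Q$ and $y_i\in P\cap\Pi_i$ for $1\le i\le n$. Choose $c\in J$ strictly below all colors occurring in $y_1,\dots,y_n$. Choose $j>n$ with $c_j=c$ and $y^j=(y_0,\dots,y_n,0,\dots)$. Then $e_j\in P$ and $\theta_i(e_j)=y_i$ for all $i\le n$.

\textbf{(2)} Let $\pi:\Pi_{i+1}\to\Pi_i$ be the coordinate projection, and set $\Delta:=\theta_i-\pi\theta_{i+1}$. We have $\Delta(e_j)=0$ for $j\le i$, and $\Delta(e_{i+1})=\theta_i(e_{i+1})$. For $j>i+1$, both $\theta_i(e_j)$ and $\theta_{i+1}(e_j)$ involve only colors strictly above $c_j$. So in every case $\Delta(e_j)$ involves only colors strictly above $c_j$. Hence $\theta_i(\nu)=\Delta(\nu)$ involves only colors strictly above $c(\nu)$.
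\end{proof}

Suppose now that $R$ is any Noetherian domain with $\Spec(R)\cong U_L$, and identify the two posets. A nonzero $f\in R$ belongs to finitely many curves. By the Principal Ideal Theorem, every point containing $f$ lies on one of these curves. Let $V(f)\subseteq\Lambda$ be the span of the classes of the ordinary curves containing $f$.

Call $(f,\varphi)$ a \emph{positive pair} if $0\ne f\in R$ and $\varphi:\Lambda\to\Q$ is a linear map such that $\varphi([u])\ge0$ for every ordinary curve $u$ containing $f$, with strict inequality for at least one. The vectors of $V(f)$ involve only finitely many colors, so we may define
\[
\rho(f,\varphi):=\max\{c(\nu)\mid \nu\in V(f),\ \varphi(\nu)\ne0\}\in L .
\]

\begin{proposition}\label{pr:descent}
For every positive pair $(f,\varphi)$, there is a positive pair $(f',\varphi')$ with $\rho(f',\varphi')\prec\rho(f,\varphi)$.
\end{proposition}

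\begin{proof}
Let $u_1,\dots,u_s$ be the ordinary curves containing $f$. Choose $i\ge1$ so large that $f\notin z_i$ and that each $u_j$ has threshold less than $i$ and class in $\Pi_i$. By Lemma \ref{le:poset}(1) and (3), the points of level $i$ containing $f$ are exactly the points $p_j:=p_{u_j,i}$. Their weights are
\[
\omega(p_j)=\theta_i([u_j])=[u_j].
\]
No point lies on both $z_i$ and $z_{i+1}$, so these two primes are comaximal. By the Chinese Remainder Theorem, there is $f'\in R$ with
\[
f'\equiv f \pmod{z_i},\qquad f'\equiv 1\pmod{z_{i+1}} .
\]
Then $f'\notin z_i$, and the points of level $i$ containing $f'$ are again the $p_j$. Set $\varphi':=\varphi\circ\theta_i$.

Let $u'$ be an ordinary curve containing $f'$. No point of level $i+1$ lies on $u'$, and its points of level $i$ are among the $p_j$. By Lemma \ref{le:poset}(2), $\theta_{i+1}([u'])=0$, and $\theta_i([u'])$ is a positive combination of the $[u_j]$ with $u'<p_j$. Consequently $\varphi'([u'])\ge0$, and
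\begin{equation}\label{eq:descent}
\theta_i(V(f'))\subseteq V(f),\qquad \theta_{i+1}(V(f'))=0 .
\end{equation}
Choose $j$ with $\varphi([u_j])>0$. The point $p_j$ contains $f'$, so it lies on a curve $u'$ containing $f'$. This curve is not $z_i$, and hence it is ordinary. It satisfies $\varphi'([u'])>0$. Thus $(f',\varphi')$ is a positive pair.

Finally, let $\nu\in V(f')$ with $\varphi'(\nu)\ne0$. By \eqref{eq:descent}, the vector $\theta_i(\nu)$ lies in $V(f)$, and $\varphi$ does not vanish on it. By \eqref{eq:descent} and Lemma \ref{le:color}(2),
\[
c(\nu)\prec c(\theta_i(\nu))\preceq\rho(f,\varphi).
\]
Taking the maximum over $\nu$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $L$ be a linear order on $\N$ and let $k$ be a countable field. The following are equivalent.
\begin{enumerate}
\item[\bf(i)] $L$ is not a well-order.
\item[\bf(ii)] $U_L$ is the spectrum of a countable regular domain of dimension two containing $k$.
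\item[\bf(iii)] $U_L$ is a Noetherian spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The upward closure of an infinite descending sequence has no least element. Apply Lemma \ref{le:color}(1) and Theorem \ref{th:realize}.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). Let $R$ be Noetherian with spectrum $U_L$. Since $U_L$ has a least element, we may factor out the nilradical and assume that $R$ is a domain. Choose a point $p$ of level $0$ and an element $f\in p\setminus z_0$. Then $p$ lies on an ordinary curve containing $f$, so $(f,\theta_0)$ is a positive pair by Lemma \ref{le:poset}(2). Repeated use of Proposition \ref{pr:descent} gives an infinite descending sequence in $L$.
\end{proof}

\begin{corollary}\label{co:main}
\leavevmode
\begin{enumerate}
\item[\bf(1)] The Noetherian spectra form a complete analytic subset of $\PO$. In particular, this set is neither Borel nor coanalytic.
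\item[\bf(2)] No countable list of $\mathcal L_{\omega_1\omega}$-sentences, even preceded by universal quantifiers over subsets or relations, characterizes the Noetherian spectra among the countable two-dimensional posets with a least element.
\item[\bf(3)] Let $\mathcal B\subseteq\PO$ be a coanalytic set containing every member of $\PO$ that is the spectrum of a regular domain. There is a countable ordinal $\alpha$ such that, for every well-order $L$ of type greater than $\alpha$, the poset $U_L$ belongs to $\mathcal B$ and is not a Noetherian spectrum.
\end{enumerate}
\end{corollary}

\begin{proof}
By Definition \ref{de:poset}, the elements of $U_L$ are finite expressions built from rational numbers and integers. Whether a given expression is an element of $U_L$ depends on finitely many values $\theta_i(e_j)$, and hence on finitely many comparisons in $L$. The same holds for the order relation between two elements. List all expressions in a fixed sequence, and number those that belong to $U_L$ in order of appearance. This makes $L\mapsto U_L$ a continuous map $\LO\to\PO$.

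Now (1) follows from Proposition \ref{pr:analytic}, Theorem \ref{th:main} and the Lusin--Sierpi\'nski theorem, and (2) follows from (1). For (3), the set $\{L\in\LO\mid U_L\notin\mathcal B\}$ is analytic. By Theorem \ref{th:main} it consists of well-orders, so their order types are bounded by a countable ordinal.
\end{proof}

Part (3) says more than (2): any countable list of necessary conditions of this kind, present or future, is satisfied by an explicit poset that is not a Noetherian spectrum.

\section{Examples}

We first note that the classical conditions do not distinguish between the posets $U_L$.

\begin{example}
\emph{In every $U_L$, each curve has infinitely many points, two distinct curves have finitely many common points, and each point lies on infinitely many curves.}

The first two statements follow from Definition \ref{de:poset} and Lemma \ref{le:poset}. For the third, let $p\in Z_i$. If $i=0$, choose $\nu$ with $\theta_0(\nu)=\omega(p)$; then $p$ lies on $(\nu,\{p\},m)\in C_0$ for every $m$. If $i\ge1$, choose $p'\ne p$ in $Z_i$ with $\omega(p')=-\omega(p)$; then $p$ lies on $(0,\{p,p'\},m)\in C_i$ for every $m$.

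In particular, conditions (1) and (2) of Theorem \ref{th:wiegand} always hold. Nevertheless, $U_L$ is not a Noetherian spectrum for the usual order on $\N$, while it is one for the reverse order.
\end{example}

Our last example shows that the grading cannot be dispensed with.

\begin{example}
\emph{The poset $U_L$ is the spectrum of a Noetherian factorial domain if and only if $L$ has no least element.}

If $L$ has no least element, then $P=\Lambda$ is principal by Lemma \ref{le:color}(1). In this case $G=0$, and the ring constructed in Theorem \ref{th:realize} is a localization of a polynomial ring over $k$. So it is factorial.

Conversely, let $R$ be a Noetherian factorial domain with spectrum $U_L$, and let $c\in L$. Choose $j$ with $c_j=c$ and $\theta_0(e_j)=1$, and choose a point $p\in Z_0$. The curve $u=(e_j,\{p\},0)\in C_0$ is generated by an element $f\in R$. Then $(f,\theta_0)$ is a positive pair with $V(f)=\Q e_j$, so $\rho(f,\theta_0)=c$. By Proposition \ref{pr:descent}, $c$ is not the least element of $L$.

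Thus, if $L$ has a least element and is not a well-order, then $U_L$ is the spectrum of a two-dimensional regular domain but of no Noetherian factorial domain.
\end{example}

\begin{thebibliography}{WW2}

\bibitem[Cl]{Cl} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966), 219--222.

\bibitem[CL]{CL} C. H. Colbert and S. Loepp, \emph{Every finite poset is isomorphic to a saturated subset of the spectrum of a Noetherian UFD}, J. Algebra \textbf{643} (2024).

\bibitem[Co]{Co} D. A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[DM]{DM} R. Downey and A. Montalb\'an, \emph{The isomorphism problem for torsion-free abelian groups is analytic complete}, J. Algebra \textbf{320} (2008), 2291--2300.

\bibitem[FL]{FL} M. Fontana and K. A. Loper, \emph{A generalization of Kronecker function rings and Nagata rings}, Forum Math. \textbf{19} (2007), 971--1004.

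\bibitem[HW]{HW} W. Heinzer and S. Wiegand, \emph{Prime ideals in two-dimensional polynomial rings}, Proc. Amer. Math. Soc. \textbf{107} (1989), 577--586.

\bibitem[He1]{He1} R. C. Heitmann, \emph{Prime ideal posets in Noetherian rings}, Rocky Mountain J. Math. \textbf{7} (1977), 667--673.

\bibitem[He2]{He2} R. C. Heitmann, \emph{Examples of noncatenary rings}, Trans. Amer. Math. Soc. \textbf{247} (1979), 125--136.

\bibitem[Ho1]{Ho1} M. Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem[Ho2]{Ho2} M. Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Mc]{Mc} S. McAdam, \emph{Saturated chains in Noetherian rings}, Indiana Univ. Math. J. \textbf{23} (1974), 719--728.

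\bibitem[MT]{MT} T. Mellor and M. Tressl, \emph{Non-axiomatizability of real spectra in $\mathcal L_{\infty\lambda}$}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 343--358.

\bibitem[We]{We} F. Wehrung, \emph{Spectral spaces of countable Abelian lattice-ordered groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2133--2158.

\bibitem[Wi1]{Wi1} R. Wiegand, \emph{Homeomorphisms of affine surfaces over a finite field}, J. London Math. Soc. (2) \textbf{18} (1978), 28--32.

\bibitem[Wi2]{Wi2} R. Wiegand, \emph{The prime spectrum of a two-dimensional affine domain}, J. Pure Appl. Algebra \textbf{40} (1986), 209--214.

\bibitem[WW1]{WW1} R. Wiegand and S. Wiegand, \emph{The maximal ideal space of a Noetherian ring}, J. Pure Appl. Algebra \textbf{8} (1976), 129--141.

\bibitem[WW2]{WW2} R. Wiegand and S. Wiegand, \emph{Prime ideals in Noetherian rings: a survey}, in: Ring and Module Theory, Trends in Mathematics, Birkh\"auser, 2010, 175--193.

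\end{thebibliography}

\end{document}
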